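\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ms}{m_{\tilde\ell}}

\begin{document}

\title{\Large\bf Sum rules and lower bounds for lepton flavor violations\\ in modular flavor models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive analytic relations for the lepton flavor violation induced by the modulus F-term, which has so far been computed numerically, one model at a time.
For any finite modular group and any weights, the off-diagonal A-terms are tied to the Laplacian of the logarithms of the charged lepton masses on the moduli space.
If the masses do not cross along curves, this gives exact sum rules for averages over the fundamental domain.
For a Yukawa matrix of weight $k$ whose rank is nowhere below two, the mean $\mu\to e+\gamma$ strength lies between $k$ and $2k$, whatever the couplings are.
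For triplet left-handed leptons, Selberg's spectral gap gives a universal lower bound on the mean violation of the electron flavor.
The $A_4$ models of Kobayashi, Shimomura and Tanimoto are solved in closed form for every $\tau$ in the limit of hierarchical masses.
Their bounds at two sample points are extended to pointwise bounds on the whole fundamental domain, and the only blind spot at finite $\tau$ is $e^{2\pi i/3}$.
The electron A-term has a pole at $\tau=i$.
For a maximal CP phase, the electron electric dipole moment then raises their $8$\,TeV bound on the slepton mass to about $30$\,TeV.
\end{abstract}

\section{Introduction}

The standard model does not explain the masses and mixing angles of quarks and leptons.
Modular invariance is an economical proposal for this problem \cite{Feruglio}.
The three generations form a representation of a finite modular group, such as $A_4$, $S_4$ or $A_5$, and the Yukawa couplings are modular forms of a modulus $\tau$.

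The same modular forms govern the superpartners when the F-term $F^\tau$ takes part in supersymmetry (SUSY) breaking \cite{KL}.
Kobayashi, Shimomura and Tanimoto pointed out that the resulting A-terms induce lepton flavor violation (LFV) \cite{KST}.
From $\mu\to e+\gamma$ they obtained slepton mass bounds of about $8$\,TeV and $5$\,TeV at two sample points of $A_4$ models, and they plotted the rate along three lines of fixed ${\rm Re}\,\tau$.
The modular covariance of these soft terms was established in Ref.~\cite{Kikuchi}.
Later numerical studies found $4$--$6$\,TeV from the electron electric dipole moment (EDM) in $A_4$ models with generation-dependent weights \cite{TY}, and about $5$\,TeV from $\mu\to e+\gamma$ in a minimal $S_4'$ model \cite{DLY}.
Modular invariant dipole operators were expanded near the fixed points in Ref.~\cite{KOTY}.

These studies leave open how much of the LFV is due to the chosen model and how much is forced by modular invariance.
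Our purpose is to answer this question analytically.
We obtain sum rules which fix the mean LFV in terms of the weights and the zeros of the Yukawa matrix.
For triplet left-handed leptons we obtain a lower bound which is independent of weights and couplings, and we show in two broad classes of models that $\mu\to e+\gamma$ cannot be switched off.
For the models of Ref.~\cite{KST} we obtain the rates and lower bounds at every $\tau$.

The closest earlier result to our sum rules is the valence formula for the determinant of the mass matrix, which was applied to mass hierarchies in Ref.~\cite{CLLR}.
We extend it from the product of the three masses to the individual masses, where the LFV appears as an additional term.
For hierarchical couplings the sum rules reduce to the classical formula for the degree of a holomorphic curve \cite{GH}.

In section 2, we collect the facts on modular forms that we need.
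In section 3, we derive the sum rules and the universal bound.
In section 4, we compute the A-term for hierarchical couplings and solve the $A_4$ model.
In section 5, we discuss the LFV rates and the SUSY mass scale.
Section 6 is a summary.
Two proofs are given in Appendices A and B.

\section{Modular group and modular forms}

The modular group acts on $\tau=x+iy$, $y>0$, by $\gamma\tau=(a\tau+b)/(c\tau+d)$.
We denote the principal congruence subgroup of level $N$ by $\Gamma(N)$ and the finite modular group by $\Gamma_N$.
Matter fields belong to unitary representations of $\Gamma_N$ or of its double cover.
The invariant Laplacian and the average over the fundamental domain $\cF=\{|x|\le 1/2,\ |\tau|\ge1\}$ are
\begin{equation}
\Delta=y^2(\partial_x^2+\partial_y^2)\,,\qquad
\av{f}=\frac{3}{\pi}\int_\cF f\,\frac{dx\,dy}{y^2}\,,\qquad \av{1}=1\,.
\end{equation}

For a collection $f$ of modular multiplets, let $n_p$ be the smallest order of vanishing of its components at the point $p$.
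At $i\infty$ the order is measured in $q=e^{2\pi i\tau}$ and can be fractional.
We count the common zeros by
\begin{equation}
\nu(f)=n_{i\infty}+\frac12 n_i+\frac13 n_\omega+\sum_{{\rm other}\ p}n_p\,,\qquad \omega=e^{2\pi i/3}\,,
\label{nu}
\end{equation}
where the sum runs over inequivalent points.

We use two published results.
The first is the valence formula \cite{Schoeneberg}: for $N\ge3$, a nonzero modular form of level $N$ and weight $k$ has $k|\Gamma_N|/12$ zeros modulo $\Gamma(N)$, including those at the cusps.
The second is the spectral gap.
If a bounded $\Gamma(N)$-invariant function $f$ has zero mean on a fundamental domain of $\Gamma(N)$, then on that domain
\begin{equation}
\int\left(|\partial_xf|^2+|\partial_yf|^2\right)dx\,dy\ \ge\ \lambda_N\int|f|^2\,\frac{dx\,dy}{y^2}\,.
\label{gap}
\end{equation}
Selberg's conjectured value $\lambda_N=1/4$ \cite{Selberg} has been proved for $N\le226$ \cite{BLS}, and $\lambda_N=975/4096$ is valid for every $N$ \cite{KS}.
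The function $f$ may fail to be smooth at finitely many points, because points have zero capacity in two dimensions.

For $\Gamma_3\simeq A_4$, the triplet of weight 2 obeys $Y_2^2+2Y_1Y_3=0$ \cite{Feruglio}.
Hence we can write
\begin{equation}
\begin{gathered}
(Y_1,Y_2,Y_3)=Y_1\left(1,\,-z,\,-\tfrac12z^2\right),\qquad Y_1=1+12q+36q^2+\cdots,\\
z=6q^{1/3}(1-5q+32q^2+\cdots)\,,\qquad
z'=4\pi i\,q^{1/3}(1-20q+224q^2+\cdots)\,,
\end{gathered}
\label{z}
\end{equation}
where a prime denotes $d/d\tau$.
The function $z$ is the classical one-to-one coordinate (Hauptmodul) of level 3.
Since $\Gamma(3)$ has no elliptic points, $z'\neq0$ on $\cF$.
It transforms as $z\to\omega z$ under $\tau\to\tau+1$, as $z\to(2-z)/(1+z)$ under $\tau\to-1/\tau$, and as $z\to\bar z$ under $\tau\to-\bar\tau$.
The vertical sides of $\cF$ are therefore mapped to $\arg z=\pm\pi/3$, and the arc to $|z|^2+2\,{\rm Re}\,z=2$.
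It follows that
\begin{equation}
t\equiv|z|\le1\quad{\rm on}\ \cF\,,
\end{equation}
with equality only at the two corners, which are equivalent to $\omega$.

\section{Soft SUSY breaking terms}

We consider the superpotential $W=E^c_aY_{ab}(\tau)L_bH_d$ with the minimal K\"ahler metric $(2y)^{-k}$ for a field of weight $-k$.
The weights of $E^c$ and $L$ are collected in diagonal matrices $k^R$ and $k^L$.
The Higgs weight and the supergravity factor $e^{K_0}$ are absorbed in $k^R$, so that $Y_{ab}$ has weight $k^R_a+k^L_b$.
The canonically normalized lepton mass matrix and the chirality-flipping slepton mass matrix are \cite{KL,KST,Kikuchi}
\begin{equation}
\begin{gathered}
M=v_d\,(2y)^{k^R/2}\,Y\,(2y)^{k^L/2}\,,\qquad
\tilde m^2_{RL}=A_0M-\frac{F^\tau}{2y}\,a\,,\\
a=2y\,v_d\,(2y)^{k^R/2}(D_\tau Y)(2y)^{k^L/2}\,,\qquad
D_\tau Y=Y'-\frac{i}{2y}\left(k^RY+Yk^L\right),
\end{gathered}
\label{soft}
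\end{equation}
where $A_0$ contains all flavor-blind contributions, including the $\mu$-term.
We speak of a common weight $k$ if all $Y_{ab}$ have weight $k$.

From now on $a_{ij}$ denotes the entries of $a$ in the super-CKM basis, where $M={\rm diag}(m_e,m_\mu,m_\tau)$.
At each $\tau$ the labels $e,\mu,\tau$ refer to increasing mass.
We measure the LFV by the modular invariant quantities
\begin{equation}
X_{ij}=X_{ji}=\frac{|a_{ij}|^2+|a_{ji}|^2}{|m_i^2-m_j^2|}\qquad(i\ne j)\,.
\end{equation}
As shown in section 5, they are the $\ell_i\to\ell_j+\gamma$ branching ratios up to a factor which does not depend on the flavor model.

We assume that $\det Y$ is not identically zero and that masses coincide at no more than finitely many points of $\cF$.
We call this the non-crossing condition.
It is verified for the $A_4$ models in section 4, where we also show that it cannot be dropped.

\subsection{Local identity}

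Let us fix a point $\tau_0$ where the masses are distinct and nonzero, and introduce
\begin{equation}
\xi=i\,\frac{\tau-\tau_0}{\tau-\bar\tau_0}\,,\qquad
g=\frac{\tau-\bar\tau_0}{i\sqrt{2y_0}}\,,\qquad 2y=(1-|\xi|^2)\,|g|^2\,.
\end{equation}
At $\xi=0$ we have $\partial_\xi=2y_0\partial_\tau$ and $\Delta=\partial_\xi\partial_{\bar\xi}$.
Up to diagonal phase matrices, the mass matrix is
\begin{equation}
M=(1-|\xi|^2)^{k^R/2}\,Z(\xi)\,(1-|\xi|^2)^{k^L/2}\,,\qquad Z=v_d\,g^{k^R}Yg^{k^L}\,.
\end{equation}
The matrix $Z$ is holomorphic, with $Z=M$ and $\partial_\xi Z=a$ at $\xi=0$.
At this point $H=M^\dagger M$ therefore satisfies
\begin{equation}
\partial_\xi H=M^\dagger a\,,\qquad
\partial_\xi\partial_{\bar\xi}H=a^\dagger a-M^\dagger k^RM-\tfrac12\{k^L,H\}\,.
\label{dH}
\end{equation}
Perturbation theory for the eigenvalues of $H$ gives
\begin{equation}
\partial_\xi m_i^2=m_ia_{ii}\,,\qquad
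\Delta m_i^2=\sum_j|a_{ji}|^2-\kappa_im_i^2+\sum_{j\ne i}\frac{m_i^2|a_{ij}|^2+m_j^2|a_{ji}|^2}{m_i^2-m_j^2}\,.
\label{pert}
\end{equation}
Here $\kappa_i=(k^R)_{ii}+(k^L)_{ii}$ is evaluated in the super-CKM basis.
It lies between the smallest and the largest value of $k^R_a+k^L_b$, and it equals $k$ for a common weight.
The diagonal entry $a_{ii}$ cancels in $\Delta\ln m_i^2=\Delta m_i^2/m_i^2-|\partial_\xi m_i^2|^2/m_i^4$, and we find
\begin{equation}
\begin{aligned}
\Delta\ln m_\tau^2+\kappa_\tau&=X_{\tau\mu}+X_{\tau e}\,,\\
\Delta\ln m_\mu^2+\kappa_\mu&=X_{\mu e}-X_{\tau\mu}\,,\\
\Delta\ln m_e^2+\kappa_e&=-X_{\mu e}-X_{\tau e}\,.
\end{aligned}
\label{local}
\end{equation}
These relations are exact.

\subsection{Sum rules}

We integrate Eq.\,(\ref{local}) over $\cF$ at fixed superpotential couplings.
Let $\nu_1$ be the number (\ref{nu}) for the entries of $Y$, and $\nu_2$ the number for its $2\times2$ minors.
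The modular invariant functions $\Phi_1=\ln m_\tau^2$ and $\Phi_2=\ln(m_\tau^2m_\mu^2)$ are smooth except at finitely many points of $\cF$.
By Eq.\,(\ref{local}), they obey $\Delta\Phi_r\ge-C$ for some constant $C$.

Now $m_\tau$ is the operator norm of $M$, and $m_\tau m_\mu$ is that of the matrix of its $2\times2$ minors.
Thus $\Phi_r=2n_p\ln|\xi|+{\cal O}(1)$ near an exceptional point $p$, where $\xi$ is centered at $p$ and $n_p$ may be zero.
Let $\phi(s)$ be the average of $\Phi_r$ on the circle $|\xi|=e^s$.
The bound on $\Delta\Phi_r$ implies that $\phi+C'e^{2s}$ is convex near $s=-\infty$ for some $C'$.
Hence $d\phi/ds$ has a limit, which must be $2n_p$, and the flux of $\nabla\Phi_r$ out of the circle tends to $4\pi n_p$.

At the cusp we have $\Phi_r=-4\pi n_{i\infty}y+{\cal O}(\ln y)$.
Its average over $x$, minus $C\ln y$, is convex in $y$.
The $y$-derivative of this average therefore tends to $-4\pi n_{i\infty}$.

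We apply Green's theorem with the cusp and the exceptional points cut out.
The identified sides of $\cF$ cancel, and the circles around $i$ and $\omega$ count with factors $1/2$ and $1/3$.
The limit of the integral exists because $\Delta\Phi_r+C\ge0$.
We obtain $\av{\Delta\Phi_r}=(3/\pi)(-4\pi\nu_r)=-12\nu_r$, that is,
\begin{equation}
\boxed{\ \av{X_{\tau\mu}+X_{\tau e}}=\av{\kappa_\tau}-12\nu_1\,,\qquad
\av{X_{\mu e}+X_{\tau e}}=\av{\kappa_\tau+\kappa_\mu}-12\nu_2\,.\ }
\label{sum}
\end{equation}
The same argument for the product of all three masses gives the valence formula for $\det Y$.

Since $X_{ij}\ge0$, Eq.\,(\ref{sum}) bounds the $\mu\to e$ transition from both sides:
\begin{equation}
\av{\kappa_\mu}-12(\nu_2-\nu_1)\ \le\ \av{X_{\mu e}}\ \le\ \av{\kappa_\tau+\kappa_\mu}-12\nu_2\,.
\end{equation}
Suppose that $Y$ has a common weight $k$ and rank at least two everywhere, including the cusp.
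Then $\nu_1=\nu_2=0$, and
\begin{equation}
\av{X_{\tau\mu}+X_{\tau e}}=k\,,\qquad\av{X_{\mu e}+X_{\tau e}}=2k\,,\qquad
k\le\av{X_{\mu e}}\le2k\,.
\label{k2k}
\end{equation}
The group, the representations and the couplings have all dropped out.

\subsection{Universal lower bound}

One may try to suppress the LFV by choosing a Yukawa matrix with many zeros.
There is a limit to this when $L$ is an irreducible triplet $\rho$.
In this case $k^L$ is proportional to the unit matrix, and $H(\gamma\tau)=\rho(\gamma)H(\tau)\rho(\gamma)^\dagger$.
The projector $\Pi_i$ on the $i$-th eigenvector of $H$ transforms in the same way, so it is invariant under $\Gamma(N)$.
Its mean over a fundamental domain of $\Gamma(N)$ commutes with $\rho$, and equals $1/3$ by Schur's lemma.

We can thus apply Eq.\,(\ref{gap}) to every entry of $\Pi_i-1/3$ and add the results.
On the right-hand side, ${\rm tr}(\Pi_i-1/3)^2=2/3$.
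On the left-hand side, first-order perturbation theory with Eq.\,(\ref{dH}) gives
\begin{equation}
y^2\,{\rm tr}\left[(\partial_x\Pi_i)^2+(\partial_y\Pi_i)^2\right]
=\sum_{j\ne i}\frac{m_i^2|a_{ij}|^2+m_j^2|a_{ji}|^2}{(m_i^2-m_j^2)^2}
\le\sum_{j\ne i}\frac{X_{ij}}{1-\epsilon_{ij}}\,,
\end{equation}
where $\epsilon_{ij}$ is the squared ratio of the smaller to the larger of $m_i$ and $m_j$.
Therefore, for each of the three leptons,
\begin{equation}
\boxed{\ \sum_{j\ne i}\av{\frac{X_{ij}}{1-\epsilon_{ij}}}\ \ge\ \frac23\,\lambda_N\,.\ }
\label{floor}
\end{equation}
The right-hand side is $1/6$ for $N\le226$ and exceeds $0.158$ for all $N$.
No condition has been imposed on the weights or on the representation of $E^c$.

For $i=e$, Eq.\,(\ref{floor}) involves both $\mu\to e$ and $\tau\to e$.
It does not by itself exclude a model which places all the violation of the electron flavor in the poorly constrained tauon decay.
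In Appendix A we exclude this for a common weight: if $L$ is an irreducible triplet, then
\begin{equation}
X_{\mu e}(\tau)>0\quad\mbox{outside a set of measure zero.}
\label{nogo}
\end{equation}

\section{A-term in modular flavor models}

\subsection{Models with singlet right-handed leptons}

In many models $L$ is an irreducible triplet, the $E^c_a$ are singlets, and the mass hierarchy comes from the couplings.
We then have $Y={\rm diag}(c_e,c_\mu,c_\tau)R(\tau)$, where the rows $r_e,r_\mu,r_\tau$ of $R$ are modular triplets of integer weights $k_e,k_\mu,k_\tau$, which may differ.
We take the hierarchical limit $c_e\ll c_\mu\ll c_\tau$.
The corrections to $X_{ij}$ are of second order in $c_e/c_\mu$ and $c_\mu/c_\tau$.

The combination $M^{-1}a=2yR^{-1}D_\tau R$ does not contain the couplings.
If $UHU^\dagger$ is diagonal, we have $a_{ij}=2y\,m_i\,(UR^{-1}D_\tau R\,U^\dagger)_{ij}$.
In the hierarchical limit the rows of $U$ are obtained by orthonormalizing $r_\tau,r_\mu,r_e$ in this order.
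Thus $R=CU$, with $C$ upper triangular in the order $(e,\mu,\tau)$, and
\begin{equation}
C_{\tau\tau}=|r_\tau|\,,\quad C_{\mu\mu}=\frac{|r_\mu\times r_\tau|}{|r_\tau|}\,,\quad
C_{ee}=\frac{|\det R|}{|r_\mu\times r_\tau|}\,,\quad
\sigma\equiv\frac{C_{\mu\tau}}{C_{\tau\tau}}=\frac{r_\mu r_\tau^\dagger}{|r_\tau|^2}\,.
\end{equation}
This gives $a_{ij}=2y\,m_i\,[C^{-1}(D_\tau R)R^{-1}C]_{ij}$.
The weight terms in $D_\tau$ contribute an upper triangular matrix and do not affect $a_{\mu e}$ or $a_{\tau e}$.
With $G=R'R^{-1}$ we get
\begin{equation}
\frac{a_{\mu e}}{m_\mu}=2y\,\frac{C_{ee}}{C_{\mu\mu}}\,(G_{\mu e}-\sigma G_{\tau e})\,,\qquad
\frac{a_{\tau e}}{m_\tau}=2y\,\frac{C_{ee}}{C_{\tau\tau}}\,G_{\tau e}\,.
\label{aG}
\end{equation}
The entries $a_{e\mu}$ and $a_{e\tau}$ are proportional to $m_e$ and drop out.
By Cramer's rule, $G_{ie}\det R=J_i\equiv\det(r_i',r_\mu,r_\tau)$.
Hence
\begin{equation}
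X_{\mu e}=4y^2\,\frac{|r_\tau|^2\,|J_\mu-\sigma J_\tau|^2}{|r_\mu\times r_\tau|^4}\,,\qquad
X_{\tau e}=4y^2\,\frac{|J_\tau|^2}{|r_\tau|^2\,|r_\mu\times r_\tau|^2}\,.
\label{wronski}
\end{equation}
These expressions depend neither on the couplings nor on the electron row.
In particular, they remain valid if the couplings are refitted to the observed masses at each $\tau$, as long as they stay hierarchical.

In this limit Eq.\,(\ref{local}) reads
\begin{equation}
X_{\tau\mu}+X_{\tau e}=\Delta\ln|r_\tau|^2\,,\qquad X_{\mu e}+X_{\tau e}=\Delta\ln|r_\mu\times r_\tau|^2\,.
\label{FS}
\end{equation}
For a triplet $r$ of weight $k$, the integration of section 3.2 applied to $\ln(y^k|r|^2)$ gives $\av{\Delta\ln|r|^2}=k-12\nu(r)$.
The three components of $r$ are linearly independent by irreducibility.
Some nonzero combination of them therefore has a double zero at a chosen generic point, besides the $\nu(r)|\Gamma_N|$ common zeros.
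The valence formula requires $k|\Gamma_N|/12\ge\nu(r)|\Gamma_N|+2$, and so
\begin{equation}
\av{X_{\mu e}+X_{\tau e}}\ge\frac{24}{|\Gamma_N|}\,,\qquad\av{X_{\tau\mu}+X_{\tau e}}\ge\frac{24}{|\Gamma_N|}\,.
\label{degree}
\end{equation}
For $A_4$, $S_4$ and $A_5$ this strengthens the value $1/6$ in Eq.\,(\ref{floor}) to $2$, $1$ and $2/5$.

The statement (\ref{nogo}) also holds here, for arbitrary weights.
If it failed, real analyticity would give $J_\mu\equiv\sigma J_\tau$.
Then $J_\tau\not\equiv0$ by Eq.\,(\ref{degree}), and $\sigma=J_\mu/J_\tau$ is meromorphic.
The identity $(r_\mu-\sigma r_\tau)\,r_\tau^\dagger=0$ pairs a meromorphic vector with an antiholomorphic one, so it remains true when their arguments are varied independently.
The values of $r_\tau$ span $\mathbb{C}^3$.
Thus $r_\mu=\sigma r_\tau$, which contradicts $\det R\not\equiv0$.

\subsection{The $A_4$ model}

The two models of Ref.~\cite{KST} share the charged lepton Yukawa matrix
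\begin{equation}
Y={\rm diag}(\alpha_e,\beta_e,\gamma_e)\,R\,,\qquad
R=\begin{pmatrix}Y_1&Y_3&Y_2\\Y_2&Y_1&Y_3\\Y_3&Y_2&Y_1\end{pmatrix}
=Y_1\left(1-zP-\tfrac12z^2P^2\right),
\end{equation}
where $P$ is the cyclic permutation matrix with $P_{21}=P_{32}=P_{13}=1$.
Using $P^3=1$ we find
\begin{equation}
\begin{aligned}
\det R&=Y_1^3\,d\,,\qquad d=1-\tfrac52z^3-\tfrac18z^6\,,\\
R^{-1}&=\frac{1}{Y_1d}\left[\left(1-\tfrac12z^3\right)+\left(z+\tfrac14z^4\right)P+\tfrac32z^2P^2\right],\\
G&=G_0-\frac{z'}{d}\left[(1+z^3)P+\left(2z-\tfrac14z^4\right)P^2\right],\\
RR^\dagger&=|Y_1|^2\left(u^2+wP+\bar wP^2\right),
\end{aligned}
\label{circ}
\end{equation}
where $G_0$ is proportional to the unit matrix, and
\begin{equation}
u=1+\tfrac12t^2\,,\qquad w=-z\left(1-\tfrac12t^2\right)-\tfrac12\bar z^2\,.
\end{equation}
Any two rows satisfy $|r_i\times r_j|^2=|Y_1|^4\,\cD$ with
\begin{equation}
\cD=u^4-|w|^2=1+t^2+\tfrac94t^4+\tfrac14t^6+\tfrac1{16}t^8-\left(1-\tfrac12t^2\right){\rm Re}\,z^3\,.
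\end{equation}
The determinant of $R$ is a trivial singlet of weight 6, so it is the Eisenstein series $E_6$.
Its only zero is a simple one at $\tau=i$.
The rank of $R$ is therefore at least two everywhere, and $\cD>0$.

Let us check the non-crossing condition.
We denote the elementary symmetric polynomials of $(m_e^2,m_\mu^2,m_\tau^2)$ by $S_n$, and those of $(\alpha_e^2,\beta_e^2,\gamma_e^2)$ by $s_n$.
In units of $2yv_d|Y_1|$ they are related by $S_1=s_1u^2$, $S_2=s_2\cD$ and $S_3=s_3|d|^2$.
Newton's inequalities for the eigenvalues of $RR^\dagger$ give $\cD\le u^4$ and $u^2|d|^2\le\cD^2$.
On the other hand, $m_\mu=m_\tau$ implies $S_2\ge S_1^2/4$, and $m_e=m_\mu$ implies $S_1S_3\ge S_2^2/4$.
There is thus no degeneracy at any $\tau$ if $s_2<s_1^2/4$ and $s_1s_3<s_2^2/4$.
Both parameter sets of Ref.~\cite{KST} satisfy this by a wide margin.
Eq.\,(\ref{k2k}) then gives, without approximation,
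\begin{equation}
\av{X_{\tau\mu}+X_{\tau e}}=2\,,\qquad \av{X_{\mu e}+X_{\tau e}}=4\,,\qquad 2\le\av{X_{\mu e}}\le4\,.
\end{equation}
In contrast, for $\alpha_e=\beta_e=\gamma_e$ a constant matrix diagonalizes $Y$, the masses cross along curves, and all $X_{ij}$ vanish.
The non-crossing condition is therefore needed in section 3.

In the hierarchical limit the six orderings of the couplings fall into two classes.
We call an ordering even $(+)$ or odd $(-)$ according to the parity of the permutation which sorts $(\alpha_e,\beta_e,\gamma_e)$ increasingly.
For an even ordering, $G_{\mu e}$ and $G_{\tau e}$ are the coefficients of $P$ and $P^2$ in $G$, and $\sigma=\bar w/u^2$.
For an odd ordering the two coefficients are exchanged, and $\sigma=w/u^2$.
Eqs.\,(\ref{aG}), (\ref{FS}) and (\ref{circ}) give
\begin{equation}
\boxed{\ X_{\tau\mu}+X_{\tau e}=X_0\equiv\frac{4y^2|z'|^2}{u^2}\,,\qquad
X_{\mu e}=X_0\,\frac{|Q_\pm|^2}{\cD^2}\,,\ }
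\label{closed}
\end{equation}
where
\begin{equation}
\begin{aligned}
Q_+&=1+3t^2-\tfrac34t^4+\left(2+\tfrac34t^2+\tfrac38t^4\right)z^3-\tfrac18z^6\,,\\
Q_-&=\left(3+\tfrac32t^2+t^4\right)z+\left(\tfrac34-\tfrac34t^2-\tfrac1{16}t^4\right)z^4+\tfrac12\bar z^2\,.
\end{aligned}
\end{equation}
The ratio $X_{\tau e}/X_0$ is $|2z-z^4/4|^2/\cD$ for an even ordering and $|1+z^3|^2/\cD$ for an odd one.

In Appendix B we prove that, at every point of $\cF$,
\begin{equation}
\frac{|Q_+|}{\cD}\ge h_+(t)\equiv1-t^2\,,\qquad
\frac{|Q_-|}{\cD}\ge h_-(t)\equiv\frac{3t}{1+t+t^2}\,.
\label{point}
\end{equation}
Both bounds become equalities at $\tau=\omega$ and at $i\infty$.
Hence $X_{\mu e}$ has no zero at finite $\tau$ for an odd ordering, and exactly one, at $\tau=\omega$, for an even ordering.
This zero also shows that the lower bound in Eq.\,(\ref{k2k}) has no pointwise counterpart valid for all models.

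\section{LFV and the SUSY mass scale}

We work in the same approximation as Ref.~\cite{KST}, with one mass insertion and an average slepton mass $\ms$.
The running due to the Yukawa couplings, including those of neutrinos, is neglected, which requires a small $\tan\beta$.
We also omit the flavor-independent enhancement of the A-terms by the gauge running, which would strengthen our bounds.
The bino loop gives \cite{ABGPS,KST}
\begin{equation}
\begin{gathered}
B_{ij}\equiv\frac{{\rm BR}(\ell_i\to\ell_j\gamma)}{{\rm BR}(\ell_i\to\ell_j\nu_i\bar\nu_j)}
=\frac{48\pi^3\alpha}{G_F^2}\left(|A_L^{ij}|^2+|A_R^{ij}|^2\right),\qquad
A_L^{ij}=\frac{\alpha_1}{2\pi}\,\frac{M_1f}{\ms^4}\,\frac{(\tilde m^2_{RL})_{ij}}{m_i}\,,\\
f=\frac{1+4x_1-5x_1^2+2x_1(x_1+2)\ln x_1}{4(1-x_1)^4}\,,\qquad x_1=\frac{M_1^2}{\ms^2}\,,
\end{gathered}
\label{loop}
\end{equation}
where the bino mass $M_1$ is taken to be real, and $A_R$ is obtained with $\tilde m_{RL}^{2\,\dagger}$.
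Inserting Eq.\,(\ref{soft}), and dropping $m_j^2/m_i^2$ as is already done in Eq.\,(\ref{loop}), we have
\begin{equation}
B_{ij}=B_0X_{ij}\,,\qquad
B_0=\frac{12\pi\alpha\alpha_1^2}{G_F^2}\left(\frac{fM_1m_F}{\ms^4}\right)^2
=2.10\times10^{-7}\left(\frac{fM_1m_F\,{\rm TeV}^2}{\ms^4}\right)^2 .
\label{B0}
\end{equation}
Here $m_F=|F^\tau|/2y$ is modular invariant, and $\alpha_1=0.0102$.
For a common weight the soft scalar masses are flavor blind, and Eq.\,(\ref{B0}) is the full result in this approximation.
For different weights they are split at order $m_F^2$, and Eq.\,(\ref{B0}) is the leading term in $m_F$.

Consider any model which satisfies the conditions of Eq.\,(\ref{k2k}) and has hierarchical masses throughout $\cF$.
At fixed $\ms$, $M_1$ and $m_F$, it obeys
\begin{equation}
kB_0\le\av{{\rm BR}(\mu\to e\gamma)}\le2kB_0\,.
\end{equation}
For $M_1=m_F=\ms$ we have $f=1/24$ and $B_0=3.7\times10^{-14}\,(10\,{\rm TeV}/\ms)^4$.
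The mean branching ratio exceeds the MEG II limit $1.5\times10^{-13}$ \cite{MEGII} whenever $\ms<7.0\,k^{1/4}$\,TeV.
This is a statement about the moduli space as a whole.
An exclusion at a given $\tau$ requires the pointwise formulas of section 4.

We now apply those formulas to the $A_4$ model, with the choice $|F^\tau|=\ms$ and $M_1=3$\,TeV of Ref.~\cite{KST}, and with $\ms\ge M_1$.
In terms of $b=\sqrt{X_{\mu e}}/2y=|z'Q_\pm|/(u\cD)$, the MEG II limit reads
\begin{equation}
b<\frac{2.8\times10^{-4}}{f}\left(\frac{\ms}{\rm TeV}\right)^3 .
\label{limit}
\end{equation}
All numbers below are direct evaluations of the closed formulas with the series (\ref{z}).

Table \ref{tb:AB} shows the two sample points of Ref.~\cite{KST}.
The set {\bf A} has $\tau=-0.0796+1.0065\,i$ and $\beta_e<\alpha_e<\gamma_e$.
The set {\bf B} has $\tau=0.48151+1.30262\,i$ and $\gamma_e<\alpha_e<\beta_e$.
At $\ms=10$\,TeV the mass insertions $|(\delta^{RL}_\ell)_{\mu e}|=m_\mu b/\ms$ are $2.1\times10^{-5}$ and $8.4\times10^{-6}$.
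Both agree with the numerical values quoted there, which is an independent check of Eq.\,(\ref{closed}).
With the earlier limit $4.2\times10^{-13}$ we recover the bounds $8.2$\,TeV and $5.3$\,TeV.
Their increase in the table is due only to the new data.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
set&$t$&$z^3$&$|z'|$&$|Q_\pm|$&$\cD$&$b$&$\ms$ bound\\\hline\hline
{\bf A} (odd)&$0.723$&$0.334-0.177\,i$&$1.479$&$3.249$&$1.932$&$1.97$&$10.2$\,TeV\\
{\bf B} (even)&$0.393$&$-0.060+0.007\,i$&$0.826$&$1.316$&$1.264$&$0.798$&$6.9$\,TeV\\\hline
\end{tabular}
\caption{Eq.\,(\ref{closed}) at the sample points of Ref.~\cite{KST}, and the bounds from MEG II.}
\label{tb:AB}
\end{table}

Eq.\,(\ref{point}) removes the need for sample points, since $b\ge|z'|\,h_\pm(t)/u$ on all of $\cF$.
For $y\ge1$, Eq.\,(\ref{z}) shows that $t$ differs from $6e^{-2\pi y/3}$ by a fraction of at most $5.1|q|$, and that $|z'|\ge4\pi e^{-2\pi y/3}(1-21|q|)$.
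This gives Table \ref{tb:all}, which holds for every ${\rm Re}\,\tau$ and does not rely on a fit to the neutrino data.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c||c|c|}\hline
&\multicolumn{2}{c||}{even ordering}&\multicolumn{2}{c|}{odd ordering}\\
${\rm Im}\,\tau$&$b$&$\ms$ [TeV]&$b$&$\ms$ [TeV]\\\hline\hline
$1$&$>0.51$&$>5.5$&$>1.12$&$>8.0$\\
$1.25$&$>0.66$&$>6.2$&$>0.66$&$>6.2$\\
$1.5$&$>0.48$&$>5.3$&$>0.30$&$>4.1$\\\hline
all of $[1,1.5]$&$>0.46$&$>5.2$&$>0.29$&$>4.0$\\\hline
\end{tabular}
\caption{Lower bounds valid for every ${\rm Re}\,\tau$, with $|F^\tau|=\ms$ and $M_1=3$\,TeV.}
\label{tb:all}
\end{table}

For the last row we have used $b\ge1.99\,t\,h_\pm/u$ on $0.259\le t\le0.746$.
The function $t\,h_+/u$ is log-concave and $t\,h_-/u$ is increasing, so their minima are at the endpoints.
In the same strip $h_\pm>0.44$, and the leptonic branching fractions of the tauon are below $0.18$.
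Eq.\,(\ref{closed}) then implies
\begin{equation}
{\rm BR}(\tau\to\mu\gamma)+{\rm BR}(\tau\to e\gamma)<{\rm BR}(\mu\to e\gamma)
\end{equation}
for any SUSY masses.
At large $y$, we have $b\simeq4\pi e^{-2\pi y/3}$ for an even ordering and $b\simeq72\pi e^{-4\pi y/3}$ for an odd one.
The decrease observed in Ref.~\cite{KST} is thus exponential, with an exponent fixed by the ordering.

Finally, we discuss the diagonal A-term.
By Eqs.\,(\ref{soft}) and (\ref{pert}), $(\tilde m^2_{RL})_{ee}/m_e=A_0-F^\tau b_e$ with $b_e=\partial_\tau\ln m_e^2$.
In the hierarchical limit $m_e^2\propto y^2|Y_1d|^2/\cD$, so that
\begin{equation}
b_e=-\frac iy+\frac{Y_1'}{Y_1}+z'\,\partial_z\ln\frac{d}{\cD}\,.
\end{equation}
The zero of the determinant produces a pole, $b_e\simeq1/(\tau-i)$, whereas $X_{\mu e}$ is regular at $\tau=i$.
We find $|b_e|=12.0$ for the set {\bf A}, which is close to the pole, and $|b_e|=0.54$ for the set {\bf B}.

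The electron EDM is given by the same loop, $|d_e/e|=m_e|{\rm Im}\,A_L^{ee}|$.
If $A_0$ is real, the loop function and all SUSY masses cancel in the relation
\begin{equation}
\left|\frac{d_e}{e}\right|=1.38\times10^{-29}\,{\rm cm}\times\frac{|b_e\sin\varphi|}{b}\,
\sqrt{\frac{{\rm BR}(\mu\to e\gamma)}{1.5\times10^{-13}}}\,,\qquad\varphi=\arg(F^\tau b_e)\,.
\end{equation}
A proportionality between the branching ratio and $d_e^2$ was seen numerically in other $A_4$ models in Ref.~\cite{TY}.
The limit $|d_e/e|<4.1\times10^{-30}$\,cm \cite{JILA} amounts to replacing $b$ by $3.4\,|b_e\sin\varphi|$ in Eq.\,(\ref{limit}).
For the set {\bf A} it is stronger than the MEG II limit as soon as $|\sin\varphi|>0.05$.
For a maximal phase we obtain
\begin{equation}
\ms>31\,{\rm TeV}\quad({\bf A})\,,\qquad\ms>9.8\,{\rm TeV}\quad({\bf B})\,.
\end{equation}
The LFV bounds, in contrast, are independent of $\varphi$ and $A_0$.

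\section{Summary}

We have shown that holomorphy and modular invariance fix the mean size of the LFV induced by the modulus F-term.
Our general results assume the minimal K\"ahler potential and the non-crossing condition.
The sum rules (\ref{sum}) hold for any level, representations, weights and couplings.
For a common weight $k$ and rank at least two, they determine the mean $\mu\to e+\gamma$ strength within a factor of two.
For triplet left-handed leptons, the mean violation of each flavor has the universal lower bound (\ref{floor}).
If in addition the weights are common, or the right-handed leptons are singlets with hierarchical couplings, $\mu\to e+\gamma$ is present at almost every $\tau$.

For the $A_4$ models of Ref.~\cite{KST} we have obtained the three radiative decay rates in closed form, together with lower bounds on $\mu\to e+\gamma$ at every $\tau$.
With the SUSY parameters of that work, slepton masses between $M_1=3$\,TeV and $4$\,TeV are excluded on the whole strip $1\le{\rm Im}\,\tau\le1.5$, for every ordering of the couplings.
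At their two sample points the bounds are now $10.2$\,TeV and $6.9$\,TeV.
The electron EDM raises them to $31$\,TeV and $9.8$\,TeV for a maximal CP phase.

It remains to include non-minimal K\"ahler potentials and the Yukawa running at large $\tan\beta$.
The relations of section 3 apply to the quark mass matrices as well, and their consequences for flavor changing processes of quarks deserve a separate study.

\appendix

\section{Non-vanishing of the $\mu\to e$ transition}

We prove Eq.\,(\ref{nogo}) for a common weight and an irreducible triplet $L$.
We write $1,2,3$ for $e,\mu,\tau$, and $\partial$ for $\partial_\tau$.
The $X_{ij}$ are real analytic on the connected set where the masses are distinct and nonzero.
It is therefore enough to exclude $X_{21}\equiv0$.

On a small disc we write $Y=VmU^\dagger$, with real analytic unitary matrices $U,V$ and a positive diagonal matrix $m$.
The $m_i$ differ from the physical masses by a common factor.
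We define $A=U^\dagger\partial U$ and $B=V^\dagger\partial V$.
The holomorphy of $Y$ reads $\bar\partial m-B^\dagger m+mA^\dagger=0$, that is,
\begin{equation}
B_{ij}=\frac{m_j}{m_i}A_{ij}\quad(i\ne j)\,,\qquad\bar\partial\ln m_i=(B_{ii}-A_{ii})^*\,.
\label{hol}
\end{equation}
It follows that $(V^\dagger Y'U)_{ij}=A_{ij}(m_j^2-m_i^2)/m_i$ for $i\neq j$.
Thus $X_{ij}=0$ is equivalent to $A_{ij}=A_{ji}=0$.
The definition of $A$ also implies
\begin{equation}
\bar\partial A+\partial A^\dagger=A^\dagger A-AA^\dagger\,,
\label{flat}
\end{equation}
and the same equation holds for $B$.

Suppose that $A_{12}=A_{21}=0$ on the disc.
The $(1,2)$ entries of Eq.\,(\ref{flat}) for $A$ and for $B$ are
\begin{equation}
A_{31}^*A_{32}=A_{13}A_{23}^*\,,\qquad
\frac{m_1m_2}{m_3^2}\,A_{31}^*A_{32}=\frac{m_3^2}{m_1m_2}\,A_{13}A_{23}^*\,.
\end{equation}
Since $m_1m_2<m_3^2$, both products vanish.
By analyticity, one of $A_{31},A_{32}$ and one of $A_{13},A_{23}$ vanish identically.
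If $A_{3j}$ and $A_{j3}$ both vanished identically for $j=1$ or $j=2$, the lepton $j$ would have no LFV at any $\tau$, contrary to Eq.\,(\ref{floor}).
Hence, for each $j=1,2$, exactly one of $A_{3j}$ and $A_{j3}$ is not identically zero.

We call this entry $A_{ln}$, so that $A_{nl}\equiv0$.
Where $A_{ln}\neq0$, the $(l,n)$ entries of Eq.\,(\ref{flat}) reduce to
\begin{equation}
\bar\partial\ln A_{ln}=(A_{ll}-A_{nn})^*\,,\qquad\bar\partial\ln B_{ln}=(B_{ll}-B_{nn})^*\,.
\end{equation}
Subtracting them and using Eq.\,(\ref{hol}), we get $\bar\partial\ln(m_n/m_l)=\bar\partial\ln(m_l/m_n)$.
The real ratio $m_3/m_j$ is therefore constant.
Eq.\,(\ref{local}) now gives
\begin{equation}
0=\Delta\ln\frac{m_3^2}{m_1^2}=X_{32}+2X_{31}+X_{21}\,.
\end{equation}
All $X_{ij}$ vanish, which again contradicts Eq.\,(\ref{floor}).
This completes the proof.

\section{Pointwise bounds in the $A_4$ model}

We put $z^3=t^3e^{i\psi}$ and $c=\cos\psi$, with $0<t\le1$.
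Then
\begin{equation}
\begin{aligned}
{\rm Re}\,Q_+&=1+3t^2-\tfrac34t^4+\left(2+\tfrac34t^2+\tfrac38t^4\right)t^3c-\tfrac18t^6(2c^2-1)\,,\\
{\rm Re}\,(Q_-/z)&=3+\tfrac32t^2+t^4+\left[\tfrac12t+\tfrac34t^3(1-t^2)-\tfrac1{16}t^7\right]c\,.
\end{aligned}
\end{equation}
Both expressions increase with $c$ on $[-1,1]$, while $\cD$ decreases.
We denote their values at $c=-1$ by $q_+$, $q_-$ and $\cD_0$:
\begin{equation}
\begin{aligned}
16\,q_+&=16+48t^2-32t^3-12t^4-12t^5-2t^6-6t^7\,,\\
16\,q_-&=48-8t+24t^2-12t^3+16t^4+12t^5+t^7\,,\\
16\,\cD_0&=16+16t^2+16t^3+36t^4-8t^5+4t^6+t^8\,.
\end{aligned}
\end{equation}
Thus $|Q_+|\ge q_+$, $|Q_-|\ge t\,q_-$ and $\cD\le\cD_0$.
By expansion one verifies the identities
\begin{equation}
\begin{aligned}
16\left[q_+-(1-t^2)\cD_0\right]&=t^2(1-t)^2\left(48+48t+16t^2-4t^3+6t^4+2t^5+t^6\right),\\
16\left[(1+t+t^2)q_--3\cD_0\right]&=t(1-t)^2\left(40+96t+108t^2+40t^3+12t^4+t^6\right).
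\end{aligned}
\end{equation}
The right-hand sides are non-negative for $0\le t\le1$, which proves Eq.\,(\ref{point}).

\end{document}
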